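\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
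\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Distance regular covers of complete graphs\\ with prime power index and almost any eigenvalue ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian distance regular cover of a complete graph amounts to a matrix of monomials over a finite abelian group that becomes the signature matrix of an equiangular tight frame (ETF) at every nontrivial character.
Such covers have been hard to find.
When the group has a fixed order of three or more, the ratio of the two eigenvalues of this matrix tends in modulus to $0$, $1$ or $2$ along every infinite family known to us.
We show that this reflects no true restriction.
For every prime power $q$, we construct infinitely many infinite families of these covers over the additive group of $\bbF_q$, and their limiting ratios are dense in $(0,\infty)$.
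It follows that for every prime $p$, the ETFs whose signature matrices consist of $p$th roots of unity have redundancies that are dense in $[1,\infty)$.
The main tool converts the signs and magnitudes in a sparse matrix into monomials while only rescaling its eigenvalues.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Among any $n>d$ unit vectors in $\bbC^d$, some two have an inner product whose modulus is at least
\begin{equation*}
\biggl[\frac{n-d}{d(n-1)}\biggr]^{\frac12}.
\end{equation*}
This is the Welch bound~\cite{Welch74}.
Vectors for which no pair exceeds it form an \textit{equiangular tight frame} (ETF), and the lines they span are packed as well as possible~\cite{StrohmerH03}.
The number $\frac nd$ is the frame's \textit{redundancy}.

Real ETFs are equivalent to distance regular double covers of complete graphs.
Coutinho, Godsil, Shirazi and Zhan~\cite{CoutinhoGSZ16} carried this correspondence over to the complex setting.
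An $(n,f,c)$-DRACKN is a distance regular antipodal $f$-fold cover of $\rmK_n$ in which vertices at distance two have $c$ common neighbors.
It has intersection array $\set{n-1,(f-1)c,1;1,c,n-1}$, and $f$ is its \textit{index}.
Besides $n-1$ and $-1$, it has two eigenvalues $\theta>0>\tau$.
If the cover is \textit{abelian}, then each nontrivial character of its covering group gives an $n$-vector ETF of redundancy $1+\theta/\abs{\tau}$.
For a prime $p$, the ETFs that arise from abelian covers of index $p$ are exactly those whose signature matrices consist of $p$th roots of unity~\cite{CoutinhoGSZ16}.

For $f=2$, Steiner systems and group divisible designs provide a variety of examples~\cite{GoethalsS70,FickusMT12,FickusJ19}.
For a fixed $f\geq3$ the supply is much thinner.
Most known infinite families have $\theta+\tau\in\set{-2,0}$, so that $\theta/\abs{\tau}$ tends to $1$; see~\cite{BrouwerCN89,GodsilH92,deCaenMM95,KlinP11}, and see~\cite{BodmannPT09,BodmannE10} for constructions phrased in terms of frames.
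Fickus, Jasper, Mixon, Peterson and Watson~\cite{FickusJMPW19} used generalized quadrangles to obtain abelian covers with $\tau=-\theta^2$, for which the ratio tends to $0$.
Along the covers that come from Tremain ETFs~\cite{FickusJMP18}, it tends to $2$.
We know of no family with any other limit, abelian or not.
The usual feasibility conditions permit far more, and so it is natural to ask whether some further obstruction is at work.
Our main result shows that when $f$ is a prime power, no obstruction excludes any interval of ratios.

\begin{theorem}
\label{theorem.main}
Let $q$ be a prime power and let $\calI\subset(0,\infty)$ be a compact interval that does not contain $1$.
There is a positive integer $C$ such that the following holds for all sufficiently large primes $\ell$.
If $x$ and $y$ are positive integers with
\begin{equation}
\label{equation.x and y}
x+y=2\ell,\qquad x\equiv y\equiv1\bmod C,\qquad \tfrac yx\in\calI,
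\end{equation}
then for infinitely many positive integers $M$ there is an abelian $(n,q,c)$-DRACKN over the additive group of $\bbF_q$ with
\begin{equation}
\label{equation.parameters}
n=M(Mxy+y-x),\qquad c=\frac{M^2xy}{q},\qquad \theta=My-1,\qquad \tau=-Mx-1.
\end{equation}
\end{theorem}

When $\calI$ has positive length, \eqref{equation.x and y} has solutions for every large prime $\ell\equiv1\bmod C$.
Each solution gives an infinite family of distance regular graphs along which $\theta/\abs{\tau}$ tends to $\frac yx$.
Hence:

\begin{corollary}
For every prime power $q$, the ratios $\theta/\abs{\tau}$ of the abelian DRACKNs of index $q$ are dense in $(0,\infty)$.
For every prime $p$, the ETFs whose signature matrices have only $p$th roots of unity off the diagonal have redundancies that are dense in $[1,\infty)$.
\end{corollary}

The substance of these statements lies in the case $q\geq3$, where the difficulty is the absence of minus signs.
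Constructions of real and complex ETFs negate entries freely, for instance when passing to a Naimark complement.
But in an abelian group of order at least three, no element is sent to $-1$ by every nontrivial character.
We replace each minus sign by a pair of matrices whose product involves a negative Gauss sum.
Signs of quadratic Gauss sums were put to a similar use by de~Launey and Dawson~\cite{deLauneyD94} in their construction of generalized Hadamard matrices.

Section~2 fixes notation and states the outside results that we use.
In Section~3, we reduce the problem to finding two sparse polyphase matrices with the same two eigenvalues (Theorem~\ref{theorem.assembly}).
Section~4 develops the method for removing signs and magnitudes (Lemma~\ref{lemma.lifting}), and uses it to construct polyphase weighing matrices whose weight is any multiple of a fixed integer (Theorem~\ref{theorem.weighing}).
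In Section~5, we build the two sparse matrices and prove Theorem~\ref{theorem.main}.

\section{Background}

\subsection{Signature matrices, polyphase matrices and abelian DRACKNs}

A \textit{signature matrix} is a self-adjoint $n\times n$ matrix $\bfS$ with zeros on the diagonal and unimodular entries elsewhere.
It belongs to an ETF exactly when it has just two eigenvalues $\theta>0>\tau$.
The Gram matrix of that ETF is then $\bfI-\tau^{-1}\bfS$, and its dimension $d$ is the multiplicity of $\theta$.
As $\bfS$ has trace zero, $\frac nd=1+\theta/\abs{\tau}$.

We adopt the polyphase notation of~\cite{FickusJMPW19}.
Throughout, $q$ is a fixed prime power and $\calG$ is the additive group of $\bbF_q$.
Elements of the group ring $\bbC\calG$ are written as linear combinations of the \textit{monomials} $z^g$, $g\in\calG$, with $z^0=1$ and $\overline{z^g}=z^{-g}$.
A \textit{polyphase matrix} has entries in this ring.
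To evaluate it at a character $\gamma$ of $\calG$, replace each $z^g$ by $\gamma(g)$.
We call a polyphase matrix a \textit{$\calG$-matrix} if each of its entries is zero or a monomial.
Adjoints, direct sums and tensor products of $\calG$-matrices are $\calG$-matrices.

Let $\bfA$ be a self-adjoint $n\times n$ $\calG$-matrix whose zero entries are exactly its diagonal entries.
It defines a cover of $\rmK_n$ with vertex set $\set{1,\dotsc,n}\times\calG$, in which $(i,g)$ is adjacent to $(j,g')$ when $\bfA(i,j)=z^{g-g'}$.
An \textit{abelian DRACKN over $\calG$} is a DRACKN of this form.

\begin{lemma}[{\cite{CoutinhoGSZ16}, \cite[Lemma~2.3]{FickusJMPW19}}]
\label{lemma.DRACKN}
For a positive integer $c$, this cover is an $(n,q,c)$-DRACKN if and only if $\bfA^2=(n-qc-2)\bfA+(n-1)\bfI$ holds at every nontrivial character of $\calG$.
\end{lemma}

Accordingly, \emph{from now on every equation between polyphase matrices is asserted only at the nontrivial characters of $\calG$.}
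The same convention applies to statements about unitarity and eigenvalues.

A \textit{weighing matrix} of order $o$ and weight $w$ is an $o\times o$ $\calG$-matrix $\bfW$ with $\bfW\bfW^*=w\bfI$.
For $w>0$, the matrix $w^{-1/2}\bfW$ is unitary, and each row and column of $\bfW$ has exactly $w$ nonzero entries.
Orders and weights multiply under tensor products.
A basic example is the \textit{Fourier matrix} $[z^{\alpha\cdot\beta}]_{\alpha,\beta\in\bbF_q^j}$, whose order and weight are both $q^j$.

\subsection{Results from design theory and number theory}

The first result extends Wilson's theorem on graph decompositions to graphs that are nearly complete.
We need only the following special case.

\begin{theorem}[{Barber, K\"uhn, Lo and Osthus~\cite[Theorem~1.2]{BarberKLO16}}]
\label{theorem.BKLO}
Let $\Gamma$ be a regular graph of positive degree.
There is an $\varepsilon>0$ such that the following holds for all large $v$.
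Suppose a graph on $v$ vertices has minimum degree at least $(1-\varepsilon)v$, its degrees are divisible by the degree of $\Gamma$, and its number of edges is divisible by that of $\Gamma$.
Then its edges can be partitioned into copies of $\Gamma$.
\end{theorem}

The second is known as uniform cyclotomy.
For $q=2$ it is the evaluation of the quadratic Gauss sum.

\begin{theorem}[Baumert, Mills and Ward~\cite{BaumertMW82}]
\label{theorem.cyclotomy}
Let $r\equiv-1\bmod 2q$ be prime, let $j\geq1$, and let $\psi$ be a nontrivial additive character of $\bbF_{r^{2j}}$.
Sum $\psi$ over each coset of the multiplicative subgroup of index $q$.
Then $q-1$ of these sums are equal, and the remaining one differs from them by $\pm r^j$.
\end{theorem}

The third is a standard consequence of Hua's work on the Waring--Goldbach problem.

\begin{lemma}
\label{lemma.Hua}
There is an integer $t$ such that every positive integer is a sum of $t$ terms, each of which is $0$, $1$, or the fourth power of a prime $r\equiv-1\bmod 2q$.
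\end{lemma}

\begin{proof}
By Hua's asymptotic formula~\cite{Hua65}, each integer up to $Z$ has $O(Z^{13/4}/\log^{17}Z)$ representations as a sum of $17$ fourth powers of primes.
By the prime number theorem for arithmetic progressions, at least a constant times $Z^{17/4}/\log^{17}Z$ of the $17$-tuples of primes $r\equiv-1\bmod 2q$ have fourth powers summing to at most $Z$.
These sums therefore form a set of positive lower density.
Once $0$ and $1$ are adjoined, it is an additive basis of finite order by Schnirelmann's theorem~\cite[Chapter~7]{Nathanson96}.
\end{proof}

\section{Abelian DRACKNs from sparse polyphase matrices}

Lemma~\ref{lemma.DRACKN} asks for a $\calG$-matrix with two eigenvalues and no zeros off the diagonal.
In this section we show that it is enough to find two $\calG$-matrices that may have any number of zeros.

\begin{definition}
For positive integers $X$ and $Y$, an \textit{$(X,Y)$-template} is a self-adjoint $\calG$-matrix $\bfB$ with diagonal entries in $\set{0,1}$ such that
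\begin{equation}
\label{equation.template}
(\bfB+X\bfI)(\bfB-Y\bfI)=\bfzero.
\end{equation}
The \textit{graph} of $\bfB$ joins distinct indices $u$ and $u'$ when $\bfB(u,u')\neq0$.
A vertex $u$ is \textit{looped} if $\bfB(u,u)=1$.
\end{definition}

The diagonal of~\eqref{equation.template} shows that looped vertices have degree $XY+Y-X-1$ in this graph, and that all other vertices have degree $XY$.

\begin{example}
The $k\times k$ matrix $\bfJ-\bfI$ is a $(1,k-1)$-template without loops, and the matrix $[1]$ is an $(X,1)$-template for every $X$.
Up to a sign, Steiner ETFs~\cite{GoethalsS70,FickusMT12} are assembled from $\bfI-\bfJ$ and $[1]$, both of which satisfy~\eqref{equation.template} with $(X,Y)=(k-1,1)$.
However, $\bfI-\bfJ$ is not a $\calG$-matrix when $q\geq3$.
\end{example}

The next result is modeled on the Steiner construction.
When $X=Y=1$ it gives covers with $\theta+\tau=-2$, like those of Klin and Pech~\cite{KlinP11}.

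\begin{theorem}
\label{theorem.assembly}
Let $\bfB_0$ be an $(X,Y)$-template of order $n_0$ with no looped vertices, and let $\bfB_1$ be an $(X,Y)$-template with $L\geq1$ looped vertices.
Let $m$ be a sufficiently large power of $q$, and suppose that $Ln_0$ divides
\begin{equation*}
v:=mXY+Y-X.
\end{equation*}
Then there is an abelian $(mv,q,m^2XY/q)$-DRACKN over $\calG$ with $\theta=mY-1$ and $\tau=-mX-1$.
\end{theorem}

\begin{proof}
Let $\Gamma_0$ and $\Gamma_1$ be the graphs of the two templates.
We first partition the edges of $\rmK_v$ into copies of them.
Put $b=v/L$ and identify the vertices of $\rmK_v$, which we call \textit{points}, with $\bbZ_b\times\set{1,\dotsc,L}$.
Number the vertices of $\Gamma_1$ as $1,\dotsc,n_1$, and choose a map $\pi$ from them to $\set{1,\dotsc,L}$ that restricts to a bijection on the looped vertices.
For each $j\in\bbZ_b$, place a copy of $\Gamma_1$ by sending vertex $i$ to $(j+2^i,\pi(i))$.
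For large $b$, the differences $2^i-2^{i'}$ with $i\neq i'$ are distinct and nonzero modulo $b$, so these copies are edge-disjoint.
Each point receives exactly one looped vertex, and at most $n_1$ vertices in all.

Since
\begin{equation*}
v-1=(XY+Y-X-1)+(m-1)XY,
\end{equation*}
a point that has received $e$ vertices lies on $(m-e)XY$ unused edges.
The total number of unused edges is thus $\frac12(mv-bn_1)XY$.
As $n_0$ divides $b$, this is a multiple of the number $\frac12n_0XY$ of edges of $\Gamma_0$.
By Theorem~\ref{theorem.BKLO}, the unused edges split into copies of $\Gamma_0$.
After these are placed, every point has received exactly $m$ vertices.

Let $\bfB$ be the direct sum of the templates corresponding to all the copies, and group its rows and columns by points.
This makes $\bfB$ a $v\times v$ array of $m\times m$ blocks.
Each off-diagonal block has exactly one nonzero entry, which is a monomial.
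Each diagonal block vanishes except for a single $1$ on its diagonal.
Within each point, index the vertices by the columns of the Fourier matrix $\bfH$ of order $m$, giving the all-ones column to the looped vertex.
Then $(\bfI\otimes\bfH)\bfB(\bfI\otimes\bfH)^*$ has diagonal blocks $\bfJ$, and each of its other blocks has the form $z^g\bfh\bfh'^*$ for columns $\bfh,\bfh'$ of $\bfH$.
Therefore
\begin{equation*}
\bfA:=(\bfI\otimes\bfH)\bfB(\bfI\otimes\bfH)^*-\bfI
\end{equation*}
is self-adjoint, with zeros on the diagonal and monomials elsewhere.
It is unitarily equivalent to $m\bfB-\bfI$, and so $(\bfA-\theta\bfI)(\bfA-\tau\bfI)=\bfzero$ for the stated $\theta$ and $\tau$.
With $n=mv$ and $c=m^2XY/q$, we have $-\theta\tau=n-1$ and $\theta+\tau=n-qc-2$.
Now apply Lemma~\ref{lemma.DRACKN}.
\end{proof}

The divisibility hypothesis is a serious one.
Both $L$ and $n_0$ will be divisible by large powers of $q$, and no choice of a large $m$ can make $v$ more divisible by $q$ than $Y-X$ is.
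We must therefore construct templates whose orders contain a bounded power of $q$ while $Y/X$ ranges over infinitely many values.
This is why orders are tracked so closely below.

\section{Removing signs and magnitudes}

Let $\bfT$ be a self-adjoint block matrix whose blocks $\bfT(u,u')$ are indexed by the vertices of a graph.
Given weighing matrices $\bfL_u$ of a common order and of weights $\omega_u>0$, and a number $\Omega>0$, the matrix with blocks
\begin{equation}
\label{equation.lift}
\frac{\Omega}{\sqrt{\omega_u\omega_{u'}}}\,\bfT(u,u')\otimes\bfL_u^*\bfL_{u'}^{}
\end{equation}
is unitarily equivalent to $\Omega\bfT\otimes\bfI$.
Suppose that $\bfT(u,u')$ is $\rho$ times a $\calG$-matrix and that $\bfL_u^*\bfL_{u'}^{}$ is $s$ times a $\calG$-matrix, for real numbers $\rho$ and $s$.
Then~\eqref{equation.lift} is a $\calG$-matrix provided that
\begin{equation}
\label{equation.balance}
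\Omega\rho s=\sqrt{\omega_u\omega_{u'}}.
\end{equation}
The following lemma lets us prescribe $s$, including its sign, separately on every edge.

\begin{lemma}
\label{lemma.lifting}
Let $\Gamma$ be a graph of maximum degree at most $\Delta$, with a nonzero integer $s_e$ on each edge $e$ and a positive integer $\omega_u$ at each vertex $u$.
Suppose that each of the numbers
\begin{equation}
\label{equation.needed weights}
\frac{\abs{s_e}}{q},\qquad\frac{\omega_u}{\prod_{e\ni u}q\abs{s_e}}
\end{equation}
is the weight of a weighing matrix of order $o$.
Then there are weighing matrices $\bfL_u$ of weight $\omega_u$ and order $(q^2o)^{2\Delta^2}o^{\Delta+1}$ such that $\bfL_u^*\bfL_{u'}^{}$ is $s_e$ times a $\calG$-matrix for every edge $e=\set{u,u'}$.
\end{lemma}

\begin{proof}
Let $Q_+(\alpha)=\alpha_1\alpha_2$ on $\bbF_q^2$, and let $Q_-$ be the norm from $\bbF_{q^2}$ to $\bbF_q$, viewed as a quadratic form on $\bbF_q^2$.
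Both have nondegenerate polar forms.
For a nontrivial character $\gamma$ we have $\sum_\alpha\gamma(Q_+(\alpha))=q$.
Since $Q_-$ vanishes only at $0$ and takes each nonzero value $q+1$ times, $\sum_\alpha\gamma(Q_-(\alpha))=-q$.
Define weighing matrices of order and weight $q^2$ by
\begin{equation*}
\bfF(\alpha,\beta)=z^{\alpha\cdot\beta},\qquad\bfF_\pm(\alpha,\beta)=z^{Q_\pm(\alpha)+\alpha\cdot\beta}.
\end{equation*}
Given $\beta$ and $\beta'$, nondegeneracy provides an $\alpha_0$ such that $Q_\pm(\alpha)+\alpha\cdot(\beta'-\beta)=Q_\pm(\alpha+\alpha_0)-Q_\pm(\alpha_0)$ for all $\alpha$.
Thus $(\bfF^*\bfF_\pm)(\beta,\beta')=\pm qz^{-Q_\pm(\alpha_0)}$.
That is, $\bfF^*\bfF_\pm$ is $\pm q$ times a $\calG$-matrix.

For each edge $e$, take a weighing matrix $\bfW_e$ of order $o$ and weight $\abs{s_e}/q$.
Give $\bfF\otimes\bfW_e$ to one end of $e$ and $\bfF_\pm\otimes\bfW_e$ to the other, using the sign of $s_e$.
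Both have weight $q\abs{s_e}$, and the adjoint of either one times the other is $s_e$ times a $\calG$-matrix.

Greedily color the edges with $2\Delta^2$ colors so that two edges get different colors whenever they meet or are joined by a third edge.
Also color the vertices properly with $\Delta+1$ further colors.
Let $\bfL_u$ be a tensor product with one factor of order $q^2o$ for each edge color and one factor of order $o$ for each vertex color.
For each edge $e\ni u$, the factor for the color of $e$ is the matrix that $e$ gave to $u$.
The factor for the color of $u$ is a weighing matrix whose weight is the second number in~\eqref{equation.needed weights}.
All other factors are identity matrices.
Then $\bfL_u$ has weight $\omega_u$.
If $e=\set{u,u'}$, then in every factor except the one for the color of $e$, at least one of $\bfL_u$ and $\bfL_{u'}$ has the identity.
Hence $\bfL_u^*\bfL_{u'}^{}$ is $s_e$ times a tensor product of $\calG$-matrices.
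\end{proof}

To apply this lemma we need weighing matrices of many weights, with control over their orders.
We obtain them by adding anticommuting matrices, as in the theory of orthogonal designs~\cite{GeramitaS79}, and then using the lemma itself to remove the signs.

\begin{theorem}
\label{theorem.weighing}
There are positive integers $D$ and $N_0$, depending only on $q$, with the following property.
For each positive multiple of $D$, every sufficiently large multiple of $N_0$ is the order of a weighing matrix with that weight.
\end{theorem}

\begin{proof}
Let $r\equiv-1\bmod2q$ be prime and let $j\geq1$.
Label the cosets in Theorem~\ref{theorem.cyclotomy} bijectively by $\calG$, and let $g(\alpha)$ be the label of the coset containing $\alpha$.
Consider the circulant matrix indexed by $\bbF_{r^{2j}}$ with zero diagonal and off-diagonal entries $z^{g(\alpha-\beta)}$.
At a nontrivial character of $\calG$, its eigenvalue on the constant vectors is $0$, and its other eigenvalues have modulus $r^j$ by Theorem~\ref{theorem.cyclotomy}.
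So its product with its adjoint is $r^{2j}\bfI-\bfJ$.
As in Paley's construction, bordering it with a row and a column of ones that meet in a zero gives a weighing matrix of weight $r^{2j}$ and order $r^{2j}+1$.

In particular, weight $r^4$ occurs with order $r^4+1$ and, by taking a tensor square, with order $(r^2+1)^2$.
These orders have greatest common divisor $2$.
Taking direct sums, weight $r^4$ occurs with every large even order.
So do the weights $0$ and $1$.

Now let $w$ be any positive integer, and write $w=w_1+\dotsb+w_t$ as in Lemma~\ref{lemma.Hua}.
For a large integer $h$, let $\bfW_i$ be a weighing matrix of order $2h$ and weight $w_i$.
On a tensor product of $t$ spaces of dimension $4h$, let $\bfX_i$ act as $\bigl[\begin{smallmatrix}\bfzero&\bfW_i\\\bfW_i^*&\bfzero\end{smallmatrix}\bigr]$ in the $i$th factor and as the identity in the others.
These are commuting self-adjoint $\calG$-matrices with $\bfX_i^2=w_i\bfI$.
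Also let
\begin{equation*}
\bfP_i=\bigl[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr]^{\otimes(i-1)}\otimes\bigl[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr]\otimes\bigl[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\bigr]^{\otimes(t-i)}.
\end{equation*}
These are anticommuting symmetric involutions whose supports partition the edges of the $t$-cube.
Thus $\bfT=\sum_i\bfP_i\otimes\bfX_i$ satisfies $\bfT^2=w\bfI$.
Its block on an edge $e$ of the cube is $\rho_e=\pm1$ times a $\calG$-matrix, and its other blocks vanish.

Apply Lemma~\ref{lemma.lifting} to the cube with $s_e=q\rho_e$, $\omega_u=q^{2t}$ and $o=1$.
This is allowed because all the numbers~\eqref{equation.needed weights} equal $1$.
Equation~\eqref{equation.balance} holds with $\Omega=q^{2t-1}$.
So~\eqref{equation.lift} defines a weighing matrix of weight $Dw$ and order $N_0h^t$, where $D=q^{4t-2}$ and $N_0=8^tq^{4t^2}$.
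Direct sums of such matrices for two consecutive values of $h$ give every large multiple of $N_0$.
\end{proof}

\section{Constructions of templates}

In this section we fix the interval $\calI$ of Theorem~\ref{theorem.main}.
A \textit{constant} is a number that depends only on $q$ and $\calI$, and \textit{bounded} means at most a constant.
Let $\ell$ be a large prime and let $x$ and $y$ satisfy~\eqref{equation.x and y}.
We take $C$ to be an even constant divisible by two other constants, $kqD$ and $C_1$, which are defined below and do not depend on $C$.
Put
\begin{equation*}
a=\min\set{x,y},\qquad b=\max\set{x,y}.
\end{equation*}
Since $\calI$ is compact and avoids $0$ and $1$, both $\ell/a$ and $\ell/(b-a)$ are bounded.

Call a nonzero rational number a \textit{unit} if its numerator and denominator in lowest terms are prime to $\ell$.
For large $\ell$, the numbers $x$, $x\pm1$, $y$ and $y-1$ are units, as is every bounded positive integer.
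Our goal is a pair of $(\Omega x,\Omega y)$-templates.
The final step requires $\Omega$ to be prime to $\ell$, so every coefficient that we remove with Lemma~\ref{lemma.lifting} has to be a unit.

\subsection{Constructing a star}

The operation~\eqref{equation.lift} multiplies a scalar diagonal block by $\Omega$, so it cannot produce diagonal entries equal to $1$.
We handle loops separately, at a special vertex $\infty$.
This forces an arithmetic condition on the entries between the neighbors of $\infty$, which the next lemma arranges.

\begin{lemma}
\label{lemma.star}
There is a constant $k=4^j$ such that the following holds for $\lambda\in\set{0,1}$ and $\kappa=(x+\lambda)(y-\lambda)/k$.
There is a real symmetric matrix $\bfS$, indexed by $\set{\infty}\cup\bbZ_2^{2j}$, with
\begin{equation*}
\bfS(\infty,\infty)=\lambda,\qquad\bfS(\infty,g)=\sqrt\kappa,\qquad\bfS(g,g)=0,\qquad\bfS(g,g')=\frac{\kappa}{s_{g-g'}}\quad(g\neq g'),
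\end{equation*}
where each $s_g$ is a unit and an integer multiple of $qD$.
Two of its eigenvalues are $y$ and $-x$.
The other $k-1$ eigenvalues have modulus less than $a/2$, and their eigenvectors are the nontrivial characters of $\bbZ_2^{2j}$, extended by zero at $\infty$.
\end{lemma}

\begin{proof}
Put $t_1=x-1$, $t_2=-(y-1)$ and
\begin{equation*}
(t_3,t_4)=\left\{\begin{array}{ll}\bigl(-x(x-1),\ y(y-1)\bigr),&\lambda=0,\smallskip\\\bigl(-\tfrac12(x^2-1),\ (x+1)(y-1)\bigr),&\lambda=1.\end{array}\right.
\end{equation*}
Each $t_i$ is a unit and a multiple of $C$.
The sum of their reciprocals is $\frac1x-\frac1y$ when $\lambda=0$, and is $\frac1{x+1}-\frac1{y-1}+\frac1{(x+1)(y-1)}$ when $\lambda=1$.
In both cases,
\begin{equation}
\label{equation.fractions}
\sum_{i=1}^4\frac{k\kappa}{t_i}=y-x-\lambda.
\end{equation}

Partition the nonzero elements of $\bbZ_2^{2j}$ into four sets $P_i$ as follows.
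Let $P_3$ and $P_4$ be singletons, and split the rest into $P_1$ and $P_2$ according to the value of $g_1g_2+\dotsb+g_{2j-1}g_{2j}$.
The two level sets of this quadratic form have sizes $\frac12(k\pm\sqrt k)$, and each nontrivial character $\chi$ sums to $\pm\frac12\sqrt k$ on them.
So for large $k$, the average of $\chi$ on $P_1$ or on $P_2$ has modulus at most $\eta_k:=(\sqrt k+6)/(k-\sqrt k-6)$.
For $g\in P_i$, set $s_g=t_i\abs{P_i}/k$.
This is a unit, and it is a multiple of $qD$ because $kqD$ divides $C$.

The submatrix of $\bfS$ indexed by $\bbZ_2^{2j}$ is circulant.
Its eigenvalue at a character $\chi$ is the sum over $i$ of $k\kappa/t_i$ times the average of $\chi$ on $P_i$.
For the trivial character this is~\eqref{equation.fractions}.
Hence on the vectors that are constant on $\bbZ_2^{2j}$, the matrix $\bfS$ acts as
\begin{equation*}
\left[\begin{array}{cc}\lambda&\sqrt{k\kappa}\\\sqrt{k\kappa}&y-x-\lambda\end{array}\right],
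\end{equation*}
which has trace $y-x$ and determinant $-xy$.
For the other characters, note that $\abs{k\kappa/t_1}\leq2y$ and $\abs{k\kappa/t_2}\leq2x$, while $\abs{k\kappa/t_3}$ and $\abs{k\kappa/t_4}$ are bounded.
Their eigenvalues therefore have modulus at most $4\ell\eta_k+O(1)$.
This is less than $a/2$ when $k$ is a large enough constant and $\ell$ is large.
\end{proof}

We call the index set of $\bfS$ the \textit{star}, and the elements of $\bbZ_2^{2j}$ its \textit{leaves}.

\subsection{Completing the star to a tight frame}

We next extend $\bfS$ to a matrix whose only eigenvalues are $y$ and $-x$.
The extension is a form of the spectral tetris construction of Casazza, Fickus, Mixon, Wang and Zhou~\cite{CasazzaFMWZ11}, with weighing matrices in place of square roots.

\begin{lemma}
\label{lemma.completion}
There is a constant $\Delta$ such that the following holds for $\lambda\in\set{0,1}$.
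There is a graph $\Gamma_\lambda$ of maximum degree at most $\Delta$ that contains the star as a clique, in which the only neighbors of $\infty$ are the leaves, and which has a unit $\rho_e$ on each edge $e$ that does not lie within the star.
For every large multiple $o$ of $N_0$, there is a self-adjoint polyphase matrix $\bfT_\lambda$, with blocks of order $o^\Delta$ indexed by the vertices of $\Gamma_\lambda$, such that:
\begin{enumerate}
\item $(\bfT_\lambda+x\bfI)(\bfT_\lambda-y\bfI)=\bfzero$;
\item $\bfT_\lambda(u,u')=\bfS(u,u')\bfI$ when $u$ and $u'$ lie in the star;
\item $\bfT_\lambda(u,u')$ is $\rho_e$ times a $\calG$-matrix for every other edge $e=\set{u,u'}$, and all remaining blocks vanish.
\end{enumerate}
Moreover, the number of vertices of $\Gamma_0$ is twice a power of $\ell$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the sign of $y-x$.
By Lemma~\ref{lemma.star}, $\varepsilon\bfS+a\bfI$ has eigenvalues $0$ and $2\ell$, together with an eigenvalue $\mu_\chi\in(\frac a2,\frac{3a}2)$ for each nontrivial character $\chi$ of $\bbZ_2^{2j}$.
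Each $\mu_\chi$ is rational with denominator prime to $\ell$, and taking the trace gives
\begin{equation}
\label{equation.trace}
\sum_\chi\mu_\chi=(k+1)a+\varepsilon\lambda-2\ell.
\end{equation}
So $\varepsilon\bfS+a\bfI$ is the Gram matrix of $k+1$ real vectors whose frame operator, the sum of their outer products, is diagonal.
One coordinate carries the eigenvalue $2\ell$, and we call it \textit{full}.
There is one further coordinate for each $\chi$, in which the leaf $g$ has entry $\chi(g)\sqrt{\mu_\chi/k}$ and $\infty$ has entry $0$.
We will add new coordinates, and new vectors of squared norm $a$, so as to make the frame operator $2\ell\bfI$.

\emph{The new vectors.}
Represent the coordinate of $\chi$ by a \textit{star interval} of length $2\ell-\mu_\chi$, which exceeds $b-a$.
Represent each new coordinate by a \textit{plain interval} of length $2\ell=2a+(b-a)$.
We lay these closed intervals end to end, starting at $0$, so that each contains a multiple of $2a$.
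This is automatic for plain intervals.

Begin with $j_0$ plain intervals, where $1\leq j_0\leq a$ is chosen below.
Then take the star intervals in a fixed order, and precede each by the least positive number of plain intervals that makes it contain a multiple of $2a$.
A bounded number suffices.
Indeed, the distance from the current endpoint to the next multiple of $2a$ is less than $2a$, and as long as it exceeds $b-a$, each plain interval lowers it by $b-a$.
Finish with at least one more plain interval.

If there are $d_0$ coordinates in all, including the full one, then by~\eqref{equation.trace} the total length is $2\ell d_0-(k+1)a-\varepsilon\lambda$.
Since $a$ is prime to $2\ell$, we can choose $d_0$ so that this is a multiple of $a$.
When $\lambda=0$, we take $d_0$ to be $a$ times a large power of $\ell$.

Now cut the whole segment at the multiples of $2a$ into \textit{windows}.
Each window overlaps at most two intervals in positive length.
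If a window of length $2a$ overlaps two intervals in lengths $\sigma$ and $\sigma'$, where we allow $\sigma'=0$, add the two vectors whose entries in the corresponding coordinates are
\begin{equation*}
\bigl(\sqrt{\sigma/2},\ \sqrt{\sigma'/2}\,\bigr),\qquad\bigl(\sqrt{\sigma/2},\ -\sqrt{\sigma'/2}\,\bigr).
\end{equation*}
If there is a last window of length $a$, it lies in the last interval, and we add one vector with entry $\sqrt a$ there.
Each window has a diagonal frame operator whose entries are its overlaps.
So the frame operator of all the vectors is $2\ell\bfI$.
There are $(2\ell d_0-\varepsilon\lambda)/a$ vectors, which is twice a power of $\ell$ when $\lambda=0$.

\emph{The choice of $j_0$.}
We claim that $j_0$ can be chosen so that the inner product of the two vectors of any window is zero or a unit.
It is $a$ if the window lies in one interval.
Otherwise the window $[2ai,2a(i+1)]$ has an endpoint $\beta$ of an interval in its interior, and the inner product is
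\begin{equation}
\label{equation.twin}
\tfrac12(\sigma-\sigma')=\beta-(2i+1)a.
\end{equation}
This has modulus less than $a<\ell$, so it is zero or a unit whenever $\beta$ is an integer.
By~\eqref{equation.trace}, $\beta$ is an integer unless it lies between the first and last star intervals, in which case $i=j_0\ell/a+O(1)$.
Modulo $\ell$, the number $\beta$ is one of the $k$ partial sums of the lengths of the star intervals, and these do not depend on $j_0$.
So~\eqref{equation.twin} is a unit unless $i$ lies in one of $k$ fixed residue classes modulo $\ell$.
Since $\ell/a>1$, each class rules out a bounded number of values of $j_0\leq a$.
As $a$ is large, the claim follows.

\emph{Removing the square roots.}
Call the vectors of the star, or those of any one window, a \textit{family}.
Two families share at most one coordinate, because star intervals are never adjacent.
Each coordinate is used by a bounded number of families, and each family has a bounded number of vectors and coordinates.
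Let $\Gamma_\lambda$ join two vectors when their inner product is nonzero.
Choose a constant $\Delta$ that bounds both its degrees and the number of families using any coordinate.

In a coordinate other than the full one, the nonzero entries of a given family are $\pm\sqrt w$ for a single rational $w>0$ whose denominator is prime to $\ell$.
Let $h$ be a common denominator for all these $w$ that is prime to $\ell$.
For each family and each such coordinate, Theorem~\ref{theorem.weighing} provides a weighing matrix of order $o$ and weight $Dhw$.
Let $\bfW$ be the matrix of order $o^\Delta$ that acts by it on one of $\Delta$ tensor factors and by the identity on the rest.
Here, different families using the same coordinate are given different factors.
Replace each entry $\pm\sqrt w$ by the block $\pm(Dh)^{-1/2}\bfW$, and replace each entry in the full coordinate by that multiple of $\bfI$.

This multiplies all the entries of a family in a given coordinate by one unitary matrix.
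As each family has a diagonal frame operator, the total frame operator is still $2\ell\bfI$.
So the new Gram matrix $\bfG$ satisfies $\bfG^2=2\ell\bfG$.
Within a family, its blocks are the old inner products times $\bfI$.
Between two families, a nonzero block has the form $\pm(Dh)^{-1}\bfW^*\bfW'$, where $\bfW$ and $\bfW'$ act on different factors, and so it is a unit times a $\calG$-matrix.
Thus $\bfT_\lambda=\varepsilon(\bfG-a\bfI)$ has the required properties.
\end{proof}

\subsection{Constructing the two templates}

\begin{theorem}
\label{theorem.templates}
There is a constant positive integer $C_1$ with the following property.
Given $x$ and $y$ as above, there is a positive integer $\Omega_0$ prime to $\ell$ such that for every positive multiple $\Omega$ of $\Omega_0$, there are two $(\Omega x,\Omega y)$-templates, one of order $n_0$ with no looped vertices and one with $L\geq1$ looped vertices, for which $Ln_0$ is $\Omega C_1$ times a power of $\ell$.
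\end{theorem}

\begin{proof}
Fix $\lambda\in\set{0,1}$ and consider the graph $\Gamma_\lambda$ with $\infty$ deleted.
For an edge $e=\set{g,g'}$ between leaves, put $\rho_e=\kappa/s_{g-g'}$.
Then on every edge $e$ of this graph, the block of $\bfT_\lambda$ is the unit $\rho_e$ times a $\calG$-matrix.
For a positive integer $\Lambda$, set
\begin{equation*}
\omega_u=\left\{\begin{array}{ll}\Omega\kappa,&u\text{ is a leaf},\\\Omega\kappa\Lambda^2,&\text{otherwise},\end{array}\right.
\qquad
s_e=\frac{\sqrt{\omega_u\omega_{u'}}}{\Omega\rho_e}\quad\text{for }e=\set{u,u'},
\end{equation*}
so that~\eqref{equation.balance} holds.
The numbers $s_e$ do not depend on $\Omega$.
Between leaves, $s_e=s_{g-g'}$ is a multiple of $qD$ by Lemma~\ref{lemma.star}.
On every other edge, $s_e$ is a fixed unit times $\Lambda$ or $\Lambda^2$.
So we can choose $\Lambda$ prime to $\ell$ such that every $s_e$ is a multiple of $qD$.
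Having done so, each number $\omega_u/\prod_{e\ni u}q\abs{s_e}$ is a fixed unit times $\Omega$.
Hence there is an $\Omega_0$ prime to $\ell$ such that whenever $\Omega_0$ divides $\Omega$, the number $\Omega$ and all the numbers~\eqref{equation.needed weights} are multiples of $D$, for both values of $\lambda$.

Fix such an $\Omega$.
Let $o$ be $N_0$ times a power of $\ell$, so large that Lemma~\ref{lemma.completion} applies and that Theorem~\ref{theorem.weighing} gives weighing matrices of order $o$ with all of these weights.
Take the matrices $\bfL_u$ from Lemma~\ref{lemma.lifting}, and put $\bfL_\infty=\bfI$ and $\omega_\infty=1$.
Then~\eqref{equation.lift} turns $\bfT_\lambda$ into a self-adjoint matrix $\bfT_\lambda'$ with eigenvalues in $\set{\Omega y,-\Omega x}$ and blocks of order
\begin{equation*}
N=o^\Delta(q^2o)^{2\Delta^2}o^{\Delta+1}.
\end{equation*}
Away from $\infty$, its diagonal blocks vanish and its other blocks are $\calG$-matrices.
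In the block row of $\infty$, the only blocks that can be nonzero are
\begin{equation}
\label{equation.infinity}
\bfT_\lambda'(\infty,\infty)=\Omega\lambda\bfI,\qquad
\bfT_\lambda'(\infty,g)=\frac{\Omega\sqrt\kappa}{\sqrt{\Omega\kappa}}\,\bfI\otimes\bfL_g=\sqrt\Omega\,\bfI\otimes\bfL_g,
\end{equation}
where $g$ is a leaf.

It remains to remove these factors of $\Omega$ and $\sqrt\Omega$.
Form the direct sum of $\bfT_\lambda'$ and $o-1$ copies of $\bfT_0'$, in that order.
Let $\bfW$ be a weighing matrix of order $o$ and weight $\Omega$.
Conjugate the direct sum by the unitary matrix that acts as $\Omega^{-1/2}\bfW\otimes\bfI_N$ on the $o$ copies of $\infty$, and as the identity elsewhere.
Call the result $\bfB_\lambda$.
By~\eqref{equation.infinity}, its block between the $i$th copy of $\infty$ and a leaf $g$ in the $i'$th summand is $\bfW(i,i')\,\bfI\otimes\bfL_g$, with $\bfL_g$ taken from that summand.
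Its block between the $i$th and $i'$th copies of $\infty$ is
\begin{equation*}
\lambda\,\bfW(i,1)\overline{\bfW(i',1)}\,\bfI_N.
\end{equation*}
All of these are $\calG$-matrices, and the diagonal entries are $0$ or $1$.
So $\bfB_\lambda$ is an $(\Omega x,\Omega y)$-template.

The first column of $\bfW$ has $\Omega$ nonzero entries, so $\bfB_1$ has $L=\Omega N$ looped vertices.
The template $\bfB_0$ has none, and its order $n_0$ is $2oN$ times a power of $\ell$.
Therefore $Ln_0$ is $2\Omega oN^2$ times a power of $\ell$.
By our choice of $o$, the number $2oN^2$ is a constant $C_1$ times a power of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
Let $\ell^e$ be the largest power of $\ell$ that divides $q^{\ell-1}-1$.
The numbers $\Omega_0$, $C_1$, $xy$ and $x-y=2(x-\ell)$ are prime to $\ell$.
So we can choose a positive multiple $\Omega$ of $\Omega_0C_1$ with
\begin{equation}
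\label{equation.Omega}
\Omega xy\equiv x-y\bmod\ell^e.
\end{equation}
Take the templates of Theorem~\ref{theorem.templates}, and write $Ln_0=\Omega C_1\ell^i$.
With $X=\Omega x$ and $Y=\Omega y$, the number $v$ in Theorem~\ref{theorem.assembly} is $\Omega(m\Omega xy+y-x)$.
We thus need $m\Omega xy+y-x$ to be divisible by $C_1$ and by $\ell^i$.

It is divisible by $C_1$ for every $m$, since $C_1$ divides both $\Omega$ and $y-x$.
It is divisible by $\ell^i$ when $m\equiv(x-y)(\Omega xy)^{-1}\bmod\ell^{i+e}$.
By~\eqref{equation.Omega}, this residue is $1$ modulo $\ell^e$.
Because $\ell$ is odd, the residues modulo $\ell^{i+e}$ that are $1$ modulo $\ell^e$ form a cyclic group generated by $q^{\ell-1}$.
So infinitely many powers $m$ of $q$ qualify.
For each large one, Theorem~\ref{theorem.assembly} gives an abelian DRACKN with parameters~\eqref{equation.parameters}, where $M=m\Omega$.
\end{proof}

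Some arithmetic condition on $x$ and $y$ is unavoidable in Theorem~\ref{theorem.main}.
Suppose that $x$ and $y$ are coprime, and that $q$ is a power of an odd prime $p$ dividing $x+y$.
Then the parameter $c$ in~\eqref{equation.parameters} is an integer only if $p$ divides $M$.
In that case the multiplicity of $\theta$ in the signature matrix, namely
\begin{equation*}
d=\frac{(Mxy+y-x)(Mx+1)}{x+y},
\end{equation*}
is not an integer.
Our condition~\eqref{equation.x and y} was chosen for convenience, and is presumably much stronger than necessary.

The covers constructed here are very large compared with their index, so they settle no small open parameter set and give no new generalized quadrangles.
The argument also leaves open the case of groups that are not elementary abelian.
It uses the field structure on $\calG$ in only two places: for the Fourier matrices in Theorem~\ref{theorem.assembly}, and for the matrices $\bfF$ and $\bfF_\pm$ in Lemma~\ref{lemma.lifting}.

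\end{document}
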